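\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\CC}{\mathbf C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Gsf}{\mathsf G}
\newcommand{\Rsf}{\mathsf R}
\newcommand{\ee}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{\textbf{Eigenvalue condition numbers and $R$-diagonal perturbations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the mean density of squared eigenvalue condition numbers of $A+U\Sigma V$, where $U$ and $V$ are independent Haar unitary matrices. The formula is exact in every dimension and involves only the Gram--Schmidt lengths of randomly rotated copies of $A-z$ and $\Sigma$. Its limit proves the formula of Belinschi, Nowak, Speicher and Tarnowski for arbitrary invertible bi-unitarily invariant ensembles, and the rule of Janik, N\"orenberg, Nowak, Papp and Zahed for the deformed single ring model. Only weak convergence of the singular value distributions is needed. For freely infinitely divisible noise, the limit is the squared momentum of a Hamilton--Jacobi equation.
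\end{abstract}

\tableofcontents

\section{Introduction}

The eigenvalues of a non-normal matrix can be very sensitive to perturbations. For a simple eigenvalue $\lambda$ with right and left eigenvectors $v$ and $\ell$, the sensitivity is measured by the squared condition number, or diagonal overlap,
\[
O(\lambda)=\frac{\|v\|^2\|\ell\|^2}{|\ell^*v|^2}.
\]
For a random $N\times N$ matrix $X$, Chalker and Mehlig \cite{CM} introduced the measure $\OO_X=\EE\sum_\lambda O(\lambda)\delta_\lambda$ and computed it for the Ginibre ensemble. Janik, N\"orenberg, Nowak, Papp and Zahed \cite{JNNPZ} then proposed a general rule: if the matrices converge to an operator $x$, the density of $N^{-2}\OO_X$ should converge to
\begin{equation}\label{eq:rule}
\frac{\Gsf(z)^2}{\pi},\qquad \Gsf(z)=\lim_{\ee\downarrow0}\ee\,\tau\big((|x-z|^2+\ee^2)^{-1}\big).
\end{equation}
Belinschi, Nowak, Speicher and Tarnowski \cite{BNST} evaluated \eqref{eq:rule} for $R$-diagonal $x$. For bi-unitarily invariant ensembles, which are the matrices of the single ring theorem \cite{GKZ}, they obtained the prediction
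\begin{equation}\label{eq:BNST}
\frac{F(|z|)\,(1-F(|z|))}{\pi|z|^2},
\end{equation}
where $F$ is the radial distribution function of the Brown measure.

These predictions exchange two limits. The overlaps describe the event that $X-z$ has a singular value below $\ee$, with $\ee\to0$ at fixed $N$, whereas \eqref{eq:rule} sends $N\to\infty$ first. Precise results on overlaps are available for the Ginibre ensemble \cite{WS,BD,F}, the spherical and truncated unitary ensembles \cite{D}, deformed Ginibre matrices \cite{Zh}, and matrices with independent entries \cite{Os}. A sharp upper bound for Gaussian perturbations is given in \cite{BKMS}. These works rely on independent entries or on a special matrix density. We know of no proof of \eqref{eq:BNST} for general singular values, or of \eqref{eq:rule} for the deformed single ring model $A+U\Sigma V$ of \cite{HZ}.

The purpose of this paper is to prove both. In the undeformed case the prediction has an exact counterpart in each dimension; see Theorems~\ref{thm:exact-ring} and~\ref{thm:ring}.

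\begin{theorem}
Let $X$ be bi-unitarily invariant and almost surely invertible, and let $r_m$ be the distance from its $m$-th column to the span of the preceding columns. Then $\EE\sum_\lambda(O(\lambda)-1)\delta_\lambda$ has density
\[
\frac1{\pi|z|^2}\sum_{m=1}^N(N+1-2m)\,\PP(r_m>|z|)\le\frac{N^2}{4\pi|z|^2}.
\]
If the singular value distributions converge in probability to a law other than $\delta_0$, then $N^{-2}\OO_X$ converges vaguely on $\CC\setminus\{0\}$ to the measure with density \eqref{eq:BNST}.
\end{theorem}

We next allow a deterministic deformation. See Theorems~\ref{thm:exact} and~\ref{thm:limit} for the exact formula and the precise hypotheses, which also cover perturbations by a Haar unitary.

\begin{theorem}
Let $X_N=A_N+U\Sigma_NV$ with $\Sigma_N$ invertible. Suppose that the singular value distributions of $A_N-z$ and $\Sigma_N$ converge to the laws of $|x_0-z|$ and $|y|$, where $y$ is $R$-diagonal and $*$-free from $x_0$, and $|y|$ is not a scalar. Then, outside a finite set, the density of $N^{-2}\OO_{X_N}$ converges locally uniformly to \eqref{eq:rule} with $x=x_0+y$.
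\end{theorem}

The convergence holds in the bulk, at the edge and outside the spectrum. No bound on the norms of the matrices or their inverses is assumed.

We identify the limit in the framework used by Kitagawa, Popa and Zhong \cite{KPZ}, who build on \cite{HL,HS,BZ}. They reduce an $R$-diagonal perturbation to a free convolution of symmetrized moduli and follow its subordination functions on the imaginary axis. There the quantity in \eqref{eq:rule} appears as the momentum of a Hamilton--Jacobi equation, and the Brown measure is parametrized by a mass $\theta$ through $r^2=q^2\theta(1-\theta)$. Eigenvectors are not considered in \cite{KPZ}. We show that this reduction has an exact version for matrices. The parameter $\theta$ becomes the index of a Gram--Schmidt length, and the subordination equation becomes the crossing of two monotone random sequences. The limit then follows from a law of large numbers.

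The other inputs are a Kac--Rice formula for eigenpairs, in the spirit of \cite{DS,F}, and the orthogonality of minors used in finite free probability \cite{MSS}. The mean eigenvalue density for prescribed singular values was computed in \cite{WF}. The symmetry used in Lemma~\ref{lem:identities} is that of Harish-Chandra's Abel transform, which was applied to eigenvalue statistics in \cite{KK}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} expresses $\Gsf$ through a crossing point. Section~\ref{sec:GS} studies Gram--Schmidt lengths. Sections~\ref{sec:exact} and~\ref{sec:limit} contain the exact formulas and their limits, and Section~\ref{sec:semigroup} treats freely infinitely divisible noise.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $N\ge2$, $n=N-1$, and $U,V$ are independent Haar unitary matrices. We write $\rho_X=\EE\sum_\lambda\delta_\lambda$, and $\dd z$ for planar Lebesgue measure. The $k$-th elementary symmetric function of a list, or of the eigenvalues of a matrix, is $e_k$. A matrix $T$ has \emph{scalar modulus} if $T^*T$ is a multiple of the identity.

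A nonzero holomorphic polynomial in the matrix entries vanishes only on a null subset of the unitary group. Applied to the discriminant, this shows that $A+U\Sigma V$ has simple spectrum almost surely when $\Sigma$ is invertible.

\subsection{Symmetrization and subordination}
Let $\nu\ne\delta_0$ be a probability measure on $[0,\infty)$. For $0<\theta<1-\nu(\{0\})$, define $w>0$ and $Q_\nu(\theta)$ by
\begin{equation}\label{eq:Q}
\int\frac{c}{c+w}\dd\nu(c)=\theta,\qquad Q_\nu(\theta)=\frac{w\theta}{1-\theta}.
\end{equation}
Set $Q_\nu(\theta)=0$ for the remaining $\theta\in(0,1)$. The function $Q_\nu$ is continuous and nonincreasing. It is strictly decreasing where it is positive, unless $\nu$ is a Dirac measure. Indeed, $w$ decreases with $\theta$, and $Q_\nu=(\int(c+w)^{-1}\dd\nu)^{-1}-w$ increases with $w$ by the Cauchy--Schwarz inequality. Define $F$ by
\begin{equation}\label{eq:F}
1-F(r)=\operatorname{Leb}\{\theta\in(0,1):Q_\nu(\theta)>r^2\},\qquad r>0.
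\end{equation}
In terms of the $S$-transform, $Q_\nu(\theta)=1/S_\nu(-\theta)$. Hence, by \cite{HL,HS}, $F$ is the radial distribution function of the Brown measure of an $R$-diagonal $y$ with $|y|^2\sim\nu$, provided $\tau(\log^+|y|)<\infty$.

Let $x_0$ and $y$ be $*$-free operators affiliated with a tracial $W^*$-probability space, with $y$ being $R$-diagonal. Fix $z$, and let $\nu_1,\nu_2$ be the laws of $|x_0-z|^2$ and $|y|^2$. We consider the condition
\begin{equation}\label{eq:H}
\nu_1(\{0\})+\nu_2(\{0\})<1,\quad\text{and $\nu_1,\nu_2$ are not both Dirac measures.}
\end{equation}
The symmetrized law of $|x_0+y-z|$ is the free convolution of the symmetrized laws of $|x_0-z|$ and $|y|$; see \cite{HL,HS} and \cite[Theorem 2.9]{KPZ}. Put $\Gsf_\ee=\ee\,\tau((|x_0+y-z|^2+\ee^2)^{-1})$. Under \eqref{eq:H}, subordination \cite{BB} at the point $\mathrm i\ee$ gives $W_1,W_2>0$ such that
\begin{equation}\label{eq:sub}
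\Gsf_\ee=\int\frac{W_j}{c+W_j^2}\dd\nu_j(c)\quad(j=1,2),\qquad \frac1{\Gsf_\ee}=W_1+W_2-\ee.
\end{equation}

Write $Q_j=Q_{\nu_j}$. By \eqref{eq:H}, there is $\theta_0$ with $Q_1(\theta_0)>0$ and $Q_2(1-\theta_0)>0$. The ratio
\[
\varrho(\theta)=Q_1(\theta)/Q_2(1-\theta)\in[0,\infty]
\]
is therefore well defined. It is continuous and nonincreasing, and it takes the value $1$ at most once. Let $\theta_*\in[0,1]$ be the point such that $\varrho>1$ on $(0,\theta_*)$ and $\varrho<1$ on $(\theta_*,1)$.

\begin{lemma}\label{lem:G}
Under \eqref{eq:H}, the limit $\Gsf=\lim_{\ee\downarrow0}\Gsf_\ee$ exists. If $0<\theta_*<1$, then $\Gsf^2=\theta_*(1-\theta_*)/Q_1(\theta_*)$. Otherwise $\Gsf=0$.
\end{lemma}

\begin{proof}
Put $\theta_j=1-W_j\Gsf_\ee=\int c\,(c+W_j^2)^{-1}\dd\nu_j$. By \eqref{eq:Q} and \eqref{eq:sub},
\[
\theta_1+\theta_2=1-\ee\Gsf_\ee,\qquad \Gsf_\ee^2=\frac{\theta_j(1-\theta_j)}{Q_j(\theta_j)}\quad(j=1,2).
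\]
Either $\theta_1\le\theta_0$ or $\theta_2\le1-\theta_0$. So $\Gsf_\ee$ is bounded, and $\theta_1+\theta_2\to1$. Take a sequence $\ee\to0$ along which $\theta_1\to\theta$, and note that
\[
\frac{Q_1(\theta_1)}{Q_2(\theta_2)}=\frac{\theta_1}{1-\theta_2}\cdot\frac{1-\theta_1}{\theta_2}.
\]
If $0<\theta<1$, this gives $\varrho(\theta)=1$. Then $\theta=\theta_*$, and $\Gsf_\ee^2$ has the stated limit.

If $\theta=0$, then $\Gsf_\ee^2\le\theta_1/Q_1(\theta_0)\to0$. Since $\theta_1<1-\theta_2$, the displayed ratio has upper limit at most $1$. This forces $\theta_*=0$, for otherwise the ratio would eventually be at least $\varrho(\theta_*/2)>1$. The case $\theta=1$ is symmetric.
\end{proof}

\section{Gram--Schmidt lengths}\label{sec:GS}

Let $T$ be an invertible $N\times N$ matrix, and let $c=(c_1,\dots,c_N)$ be the eigenvalues of $T^*T$. Let $r_1,\dots,r_N$ be the diagonal entries in the QR decomposition of $TV$. We write $\pi_m^T$ for the law of $r_m^2$, and set
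\[
u_k^T(x)=\PP(r_k^2>x)-\PP(r_{k+1}^2>x),\qquad 1\le k\le n.
\]

\subsection{Two identities}
For a unit vector $v$, let $s_1,\dots,s_N$ be the squared moduli of its coordinates in an eigenbasis of $T^*T$, and put $\gamma=\|Tv\|^2=\sum s_ic_i$. In orthonormal bases beginning with $v$ and with $Tv/\|Tv\|$, we have
\begin{equation}\label{eq:block}
T=\begin{pmatrix}\sqrt\gamma&\xi^*\\0&T'\end{pmatrix}.
\end{equation}
Define $C_k=e_k(T'^*T'+\xi\xi^*)$ and $D_k=e_k(T'^*T')$. By the Cauchy--Binet formula, $C_k$ is the sum of the squared moduli of the $k\times k$ minors in the last $n$ columns, and $D_k$ is the part of this sum that avoids the first row. In particular, $C_k\ge D_k$. Writing $c^{(i)}$ for the list $c$ with $c_i$ removed, we have
\begin{equation}\label{eq:CD}
C_k=\sum_is_ie_k(c^{(i)}),\qquad e_{k+1}(c)=C_{k+1}+\gamma D_k,\qquad \gamma D_k=\sum_is_ic_ie_k(c^{(i)}).
\end{equation}
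The first identity holds because $T'^*T'+\xi\xi^*$ is the compression of $T^*T$ to $v^\perp$. The second sorts the minors of \eqref{eq:block} according to whether they use the first column. The third follows from the other two.

When $v$ is uniform on the sphere, $s$ is uniform on the simplex.

\begin{lemma}\label{lem:identities}
For uniform $v$, continuous $\varphi$, $1\le m\le N$ and $1\le k\le n$,
\begin{align}
\EE\big[\varphi(\gamma)\gamma^{1-m}D_{m-1}\big]&=\binom n{m-1}\int\varphi\dd\pi_m^T,\label{eq:id1}\\
\EE\big[\varphi(\gamma)\gamma^{1-k}(C_k-D_k)\big]&=k\binom nk\int\varphi(x)u_k^T(x)\dd x.\label{eq:id2}
\end{align}
Consequently $u_k^T\ge0$, so the laws $\pi_1^T,\dots,\pi_N^T$ decrease stochastically.
\end{lemma}

\begin{proof}
Take $v$ to be the first column of $V$, and put $x_i=r_i^2$. Given $v$, all principal minors of $T'^*T'$ of a fixed size have the same mean. So \eqref{eq:id1} is equivalent to
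\begin{equation}\label{eq:shift}
\EE[\varphi(x_1)x_1^{1-m}x_2\cdots x_m]=\EE\,\varphi(x_m).
\end{equation}
Both sides are continuous bi-unitarily invariant functions of $T$. It therefore suffices to prove \eqref{eq:shift} for a random matrix with a continuous bi-unitarily invariant density $f$ of compact support in $GL_N(\CC)$.

By the Jacobian of the QR decomposition, $(x_1,\dots,x_N)$ then has density proportional to
\[
\mathcal A(x)\prod_ix_i^{N-i},\qquad \mathcal A(x)=\int f\big(\operatorname{diag}(\sqrt{x_i})+L\big)\dd L,
\]
where $L$ runs over the strictly upper triangular matrices. The function $\mathcal A$ is symmetric. Indeed, exchanging the diagonal entries of a triangular $2\times2$ block preserves its singular values. The exchange is thus achieved by unitary operations on two adjacent rows and columns, and these preserve Lebesgue measure on the other entries. Multiplication by $x_1^{1-m}x_2\cdots x_m$ permutes the first $m$ exponents and gives $x_1$ the exponent $N-m$. This proves \eqref{eq:shift}.

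For \eqref{eq:id2}, let $h_i=e_k(c^{(i)})$, and consider the vector field on the simplex with components $s_i(h_i-C_k)$. It is tangent to every face. By \eqref{eq:CD}, the derivative of $\gamma$ along it is $-\gamma(C_k-D_k)$, and its divergence is
\[
\sum_ih_i-NC_k=(N-k)e_k(c)-NC_k=(N-k)\gamma D_{k-1}-kC_k.
\]
Integrating by parts against $\Phi(\gamma)\gamma^{-k}$, where $\Phi'=\varphi$, we get
\[
\EE\big[\varphi(\gamma)\gamma^{1-k}(C_k-D_k)\big]=\EE\big[\Phi(\gamma)\big((N-k)\gamma^{1-k}D_{k-1}-k\gamma^{-k}D_k\big)\big].
\]
Since $(N-k)\binom n{k-1}=k\binom nk$, identity \eqref{eq:id1} turns the right-hand side into $k\binom nk\int\Phi\dd(\pi_k^T-\pi_{k+1}^T)$. This is \eqref{eq:id2}.
\end{proof}

\subsection{Concentration and a density bound}
The next lemma is a quantitative form of the known relation between Lyapunov exponents and the $S$-transform, which goes back to \cite{N}.

\begin{lemma}\label{lem:conc}
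Suppose that the eigenvalue distribution of $T_N^*T_N$ converges weakly to $\nu\ne\delta_0$, and that $m/N\to\theta\in(0,1)$. Then $r_m^2\to Q_\nu(\theta)$ in probability. If $Q_\nu(\theta)>0$, then also $\limsup\EE\,r_m^{-4}<\infty$.
\end{lemma}

\begin{proof}
By stochastic monotonicity and the continuity of $Q_\nu$, it suffices to treat the case $Q_\nu(\theta)>0$. Put $\vartheta=m/N$ and
\[
I(\sigma)=\sum_i\log(c_i+e^\sigma)-(N-m)\sigma.
\]
This convex function is minimal at $\log w_N$, where $\sum_ic_i/(c_i+w_N)=m$. By weak convergence, $q_N=w_N\vartheta/(1-\vartheta)$ tends to $Q_\nu(\theta)$, and $I''(\log w_N)/N$ has a positive limit. Since $I''(\sigma+d)\ge e^{-|d|}I''(\sigma)$, there is $\kappa>0$ such that, for large $N$ and all real $d$,
\[
I(\log w_N+d)-I(\log w_N)\ge\kappa N\min(d^2,|d|).
\]

Fix $x=q_Ne^d$, and let $w=w_Ne^d=x(1-\vartheta)/\vartheta$. We use
\[
\gamma D_{m-1}\le e_m(c)\le e^{I(\log w_N)},\qquad \EE(\gamma+w)^{-N}=\prod_i(c_i+w)^{-1},
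\]
where the last identity is Dirichlet's integral. For $\gamma\in[x,xe^{1/N}]$ we have
\[
\gamma^{-m}\le e\,\frac{x^{-m}(x+w)^N}{(\gamma+w)^N}=\frac{e\,w^{N-m}}{\vartheta^m(1-\vartheta)^{N-m}(\gamma+w)^N}.
\]
Moreover, $\binom n{m-1}\vartheta^m(1-\vartheta)^{N-m}\ge\vartheta/(N+1)$. Hence \eqref{eq:id1} gives
\[
\pi_m^{T_N}\big([x,xe^{1/N}]\big)\le\frac{e(N+1)}{\vartheta}\,e^{I(\log w_N)-I(\log w)}\le\frac{e(N+1)}{\vartheta}\,e^{-\kappa N\min(d^2,|d|)}.
\]
Both assertions follow by summing over $d\in N^{-1}\mathbf Z$.
\end{proof}

If $T$ does not have scalar modulus, then \eqref{eq:CD} and \eqref{eq:id1} show that $\pi_m^T$ has the density $g_m^T(x)=x^{-m}L_m(x)$ on $(\min c,\max c)$. Here $L_m(x)$ is the integral of a nonnegative linear function of $s$ over the slice $\{\gamma=x\}$ of the simplex. We set $g_m^T=0$ outside this interval.

\begin{lemma}\label{lem:density}
If $\min c\le(1-\eta)\max c$ with $\eta>0$, then for all $m$ and $x>0$,
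\[
g_m^T(x)\le\frac{9N}{\eta x}\,\PP\Big(|r_m^2-x|\le\frac x{2N}\Big).
\]
\end{lemma}

\begin{proof}
Let $x\in(\min c,\max c)$, and choose an endpoint $c_i$ of this interval with $|c_i-x|\ge\eta x/2$. The homothety of ratio $1-h$ centered at the $i$-th vertex maps the slice at $x$ into the slice at $x+h(c_i-x)$. The slices have dimension $N-2$, so
\[
L_m(x+h(c_i-x))\ge(1-h)^{N-1}L_m(x).
\]
Let $x'$ lie between $x$ and $c_i$, with $|x'-x|\le\eta x/(2N)$. Then $h\le1/N$ and $(x'/x)^{-m}\ge e^{-1/2}$, so $g_m^T(x')\ge e^{-3/2}g_m^T(x)$. Integrate over $x'$ and use $2e^{3/2}<9$.
\end{proof}

\section{Exact formulas}\label{sec:exact}

In this section $A$ and $\Sigma$ are deterministic, $\Sigma$ is invertible, $B=U\Sigma V$ and $X=A+B$. For $z\in\CC$ we write $M=A-z$ and $Y=X-z$.

\subsection{A Kac--Rice formula}
For a unit vector $v$, let $\widehat Y$ be the restriction of $Y$ to $v^\perp$, and set
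\[
J=|\det(P_{v^\perp}\widehat Y)|^2,\qquad H=\det(\widehat Y^*\widehat Y).
\]
If $Yv=0$, then $Y=\left(\begin{smallmatrix}0&p^*\\0&Y'\end{smallmatrix}\right)$ in an orthonormal basis beginning with $v$. Thus $J=|\det Y'|^2$ is positive exactly when $z$ is a simple eigenvalue, and in that case
\begin{equation}\label{eq:HJO}
H=J\,\big(1+\|(Y'^*)^{-1}p\|^2\big)=J\,O(z).
\end{equation}

Let $v,v'$ be independent uniform unit vectors, and put $\alpha=\|Mv\|^2$ and $\beta=\|\Sigma v'\|^2$. Then
\[
\alpha=|z-v^*Av|^2+d(v),\qquad d(v)=\|Av\|^2-|v^*Av|^2.
\]
The function $\beta-d(v)$ is real analytic, and it is positive when $v$ is an eigenvector of $A$. So it is almost surely nonzero. With $\phi$ an independent uniform angle, define a measure $\mathfrak m$ on triples $(z,v,v')$ by
\[
\int g\dd\mathfrak m=\pi\,\EE\big[g\big(v^*Av+e^{\mathrm i\phi}\sqrt{\beta-d(v)},\,v,\,v'\big)\mathbf 1_{\beta>d(v)}\big].
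\]
It is carried by the triples with $\alpha=\beta$ and $v^*Mv\ne0$.

Suppose that $k_\delta(\alpha,\beta)\ge0$ vanishes for $|\alpha-\beta|>o(1)$, and that $\int k_\delta\dd\alpha\to1$ uniformly in $\beta$, as $\delta\to0$. Polar coordinates about $v^*Av$ and dominated convergence give, for continuous $g$ of compact support,
\begin{equation}\label{eq:m}
\int g\dd\mathfrak m=\lim_{\delta\to0}\int\EE[k_\delta(\alpha,\beta)\,g]\dd z.
\end{equation}

For a triple with $\alpha=\beta$, let $\EE_0$ denote expectation over $(U,V)$ conditioned on $Vv=v'$ and $Bv=-Mv$. Use the bases of \eqref{eq:block} for $M$ and $v$. Under this conditioning the first column of $Y$ vanishes, and
\begin{equation}\label{eq:Yhat}
\widehat Y=\begin{pmatrix}\xi^*\\M'\end{pmatrix}-\begin{pmatrix}\zeta^*V'\\U'\Sigma'V'\end{pmatrix}.
\end{equation}
Here $(\xi,M')$ and $(\zeta,\Sigma')$ are the blocks in \eqref{eq:block} for $(M,v)$ and $(\Sigma,v')$, and $U',V'$ are independent Haar unitaries of size $n$.

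\begin{lemma}\label{lem:KR}
For continuous $f\ge0$ of compact support,
\[
\int f\dd\OO_X=\frac1\pi\int f(z)\beta^{-n}\EE_0[H]\dd\mathfrak m,\qquad \int f\dd\rho_X=\frac1\pi\int f(z)\beta^{-n}\EE_0[J]\dd\mathfrak m.
\]
\end{lemma}

\begin{proof}
Let $\psi(z,[v],X)$ be continuous with compact support in $\{J>0\}$, where $[v]$ belongs to complex projective space, of volume $\pi^n/n!$. Let $\chi_\delta$ be the uniform probability density on the ball of radius $\delta$ in $\CC^N$.

Choose unit representatives $v$ locally. At a zero of $(z,[v])\mapsto Yv$, the real Jacobian of this map is $J$. The support of $\psi$ is compact, so the inverse function theorem applies uniformly near the zeros in it. Therefore
\[
\sum_{(z,[v]):\,Yv=0}\psi=\lim_{\delta\to0}\iint\chi_\delta(Yv)\,J\psi\dd[v]\dd z,
\]
uniformly in $(U,V)$. We may thus take expectations.

Given $Vv=v'$, the vector $Bv$ is uniform on the sphere of radius $\sqrt\beta$. The conditional mean of $\chi_\delta(Mv+Bv)$ is therefore a function $\kappa_\delta(\alpha,\beta)$, which vanishes for $|\sqrt\alpha-\sqrt\beta|>\delta$. As a function of $Mv$ it is a radial probability density on $\CC^N$, so
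\[
\frac{\pi^N}{n!}\int\kappa_\delta(\alpha,\beta)\,\alpha^n\dd\alpha=1.
\]
Since $\beta$ is bounded away from zero, \eqref{eq:m} applies to $k_\delta=\pi^N\beta^n\kappa_\delta/n!$. The conditional law of $(U,V)$ given $Vv$ and $Bv$ depends continuously on these vectors, and $\|Bv+Mv\|\le\delta$ wherever the integrand is nonzero. We obtain
\[
\EE\sum_{Yv=0}\psi=\frac1\pi\int\beta^{-n}\EE_0[J\psi]\dd\mathfrak m.
\]
Now let $\psi$ increase to $f(z)H/J$, or to $f(z)$, on $\{J>0\}$, and use \eqref{eq:HJO}.

It remains to check that $J>0$ almost surely under the conditioning. We have $J=|\det(v,\widehat Y)|^2$, with $v$ written in the basis of the range. By \eqref{eq:Yhat}, the determinant is a polynomial in the entries of $U'$. Its part of degree $n$ has modulus $\alpha^{-1/2}|v^*Mv|\,|\det(U'\Sigma'V')|$, which is nonzero $\mathfrak m$-almost everywhere.
\end{proof}

\begin{lemma}\label{lem:average}
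Let $C_k,D_k$ refer to $(M,v)$, and $C_l',D_l'$ to $(\Sigma,v')$. Then
\[
\EE_0[H]=\sum_{k+l=n}\binom nk^{-2}\Big(D_kD_l'+(l+1)(C_k-D_k)D_l'+(k+1)D_k(C_l'-D_l')\Big).
\]
If $A=0$, then $\EE_0[J]=\sum_{k+l=n}\binom nk^{-2}D_kD_l'$.
\end{lemma}

\begin{proof}
Number the rows of \eqref{eq:Yhat} from $0$ to $n$. Then $H$ is the sum over $j$ of the squared modulus of the determinant obtained by deleting row $j$. Expand this determinant as a signed sum of $k\times k$ minors of the first matrix times complementary $l\times l$ minors of the second.

The law of the second matrix is invariant under permutations and phase changes of its columns and of its rows $1,\dots,n$. Hence its distinct minors are orthogonal in $L^2$. An $l\times l$ minor has mean square
\[
\frac{D_l'}{\binom nl^2}\ \text{ if it avoids row }0,\qquad \frac{C_l'-D_l'}{\binom n{l-1}\binom nl}\ \text{ if it uses row }0.
\]
The case $j=0$ gives the first term. A minor of the first matrix that uses row $0$ occurs for $l+1$ values $j\ge1$, which gives the second term. One that avoids row $0$ occurs for $l$ values $j\ge1$. Since $l/\binom n{l-1}=(k+1)/\binom nl$, this gives the third term.

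If $A=0$, then $Mv$ is parallel to $v$, and $J$ is the summand with $j=0$.
\end{proof}

\subsection{The deformed model}
Let $z\notin\operatorname{spec}(A)$. By Lemma~\ref{lem:identities}, coupling through quantiles gives random variables
\[
\alpha_1\ge\dots\ge\alpha_N,\qquad\beta_1\ge\dots\ge\beta_N,\qquad \alpha_m\sim\pi_m^{M},\quad\beta_m\sim\pi_m^\Sigma.
\]
We take the two sequences independent. Let $Z$ be the $N$-th largest of these $2N$ numbers, and let
\[
K=\#\{m:\alpha_m>\beta_{N+1-m}\}
\]
be the number of $\alpha$'s among the $N$ largest. If $\Sigma$ does not have scalar modulus, put
\[
\Theta=\sum_{m=1}^N\EE\,g_{N+1-m}^\Sigma(\alpha_m).
\]
If $M$ does not have scalar modulus, define $\Theta$ with the roles of $M$ and $\Sigma$ exchanged. The two definitions agree when both apply.

\begin{theorem}\label{thm:exact}
On the open set of $z$ where $A-z$ and $\Sigma$ do not both have scalar modulus, $\OO_X$ is absolutely continuous, with density
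\begin{equation}\label{eq:exact}
\OO_X(z)=\frac1\pi\,\EE\,\frac{K(N-K)}{Z}+\frac\Theta\pi.
\end{equation}
\end{theorem}

\begin{proof}
Take $f$ supported in this open set. Combine Lemmas~\ref{lem:KR} and~\ref{lem:average} with \eqref{eq:m}, using $k_\delta=(2\delta)^{-1}\mathbf 1_{|\alpha-\beta|\le\delta}$.

For fixed $z$, the integrand depends only on the weights $(s(v),s(v'))$, continuously near $\{\alpha=\beta\}$. These weights are uniform on a product of two simplices, and $\alpha-\beta$ is a nonconstant affine function of them. The inner expectation in \eqref{eq:m} is therefore bounded, uniformly in $\delta$ and locally uniformly in $z$. It converges to the integral over the slice $\{\alpha=\beta\}$, unless $0$ is an extreme value of $\alpha-\beta$. In the exceptional case $A-z$ and $\Sigma$ share a singular value, which happens only for a null set of $z$.

On the slice, $\beta^{-n}=\alpha^{-k}\beta^{-l}$. Each term of Lemma~\ref{lem:average} is then the product of a function of $v$ and a function of $v'$, and Lemma~\ref{lem:identities} identifies both factors. Since $l+1=N-k$, we find for almost every $z$ that
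\begin{equation}\label{eq:three}
\pi\OO_X(z)=\Theta+\sum_{k=1}^nk(N-k)\Big(\EE\,\frac{u_k^M(\beta_{N-k})}{\beta_{N-k}}+\EE\,\frac{u_k^\Sigma(\alpha_{N-k})}{\alpha_{N-k}}\Big).
\end{equation}
The term $\Theta$ comes from the products $D_kD_l'$.

One of the two sequences has continuous marginals, so almost surely no $\alpha_i$ equals a $\beta_j$. We have $u_k^M(x)=\PP(\alpha_{k+1}\le x<\alpha_k)$. The event $\alpha_{k+1}<\beta_{N-k}<\alpha_k$ says that $K=k$ and that $Z$ belongs to the second sequence, so that $Z=\beta_{N-k}$. Likewise, $\beta_{k+1}<\alpha_{N-k}<\beta_k$ says that $K=N-k$ and $Z=\alpha_{N-k}$. These events partition $\{0<K<N\}$. Hence the sum in \eqref{eq:three} equals $\EE[K(N-K)/Z]$.
\end{proof}

\subsection{Bi-unitarily invariant ensembles}

\begin{theorem}\label{thm:exact-ring}
Let $X$ be bi-unitarily invariant and almost surely invertible, with Gram--Schmidt lengths $r_1,\dots,r_N$. Then $\OO_X-\rho_X$ has density
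\begin{equation}\label{eq:ring}
\frac1{\pi|z|^2}\sum_{m=1}^N(N+1-2m)\,\PP(r_m>|z|),
\end{equation}
which is at most $N^2/(4\pi|z|^2)$. If the numbers $\chi_m=\EE\log r_m$ are finite, then
\begin{equation}\label{eq:total}
\EE\sum_\lambda O(\lambda)=N+2\sum_{i<j}(\chi_i-\chi_j).
\end{equation}
\end{theorem}

\begin{proof}
Write $X=U\Sigma V$ with $\Sigma$ independent of $U,V$, and condition on $\Sigma$. If $\Sigma$ has scalar modulus, then $X$ is normal and the $r_m$ coincide, so both measures vanish.

Otherwise apply \eqref{eq:three} with $A=0$. Here $\alpha_m=|z|^2$ and $u_k^M=0$. By the last assertions of Lemmas~\ref{lem:KR} and~\ref{lem:average}, $\Theta/\pi$ is the density of $\rho_X$. Thus $\OO_X-\rho_X$ has density
\[
\frac1{\pi|z|^2}\sum_{k=1}^nk(N-k)\,u_k^\Sigma(|z|^2).
\]
Summation by parts gives \eqref{eq:ring}. The bound holds because $u_k^\Sigma\ge0$ and $\sum_ku_k^\Sigma\le1$. Finally, the sum in \eqref{eq:ring} equals $\sum_{i<j}(\PP(r_i>|z|)-\PP(r_j>|z|))$, and integration in $z$ gives \eqref{eq:total}.
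\end{proof}

\begin{example}
The $\chi_m$ are the Lyapunov exponents of products of independent copies of $X$ \cite{N}. They add when independent bi-unitarily invariant matrices are multiplied. For a Ginibre matrix with entries of variance one, $r_m^2$ has the gamma law of shape $N+1-m$, so $2(\chi_k-\chi_{k+1})=1/(N-k)$. A product of $p$ independent Ginibre matrices therefore satisfies
\[
\EE\sum_\lambda O(\lambda)=N+p\binom N2.
\]
For $p=1$ this is the value $N(N+1)/2$ given by the formula of \cite{CM,WS}.
\end{example}

\section{The large $N$ limit}\label{sec:limit}

\subsection{The single ring model}

\begin{theorem}\label{thm:ring}
Let $X_N$ be bi-unitarily invariant and almost surely invertible. Suppose that the eigenvalue distribution of $X_N^*X_N$ converges weakly in probability to a deterministic $\nu\ne\delta_0$, and define $F$ by \eqref{eq:F}. Then $N^{-2}$ times the density \eqref{eq:ring} converges to \eqref{eq:BNST} at every $z\ne0$ with $\nu\neq\delta_{|z|^2}$. Moreover, for bounded Borel $f$ with compact support in $\CC\setminus\{0\}$,
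\[
\frac1{N^2}\,\EE\sum_\lambda f(\lambda)O(\lambda)\longrightarrow\int f(z)\,\frac{F(|z|)(1-F(|z|))}{\pi|z|^2}\dd z.
\]
\end{theorem}

\begin{proof}
Passing to subsequences and conditioning on the singular values, we deduce from Lemma~\ref{lem:conc} that $r_{\lceil\theta N\rceil}^2\to Q_\nu(\theta)$ in probability for every $\theta\in(0,1)$. The equation $Q_\nu(\theta)=|z|^2$ has at most one solution. By dominated convergence,
\[
\frac1{N^2}\sum_m(N+1-2m)\,\PP(r_m>|z|)\longrightarrow\int_0^{1-F(|z|)}(1-2\theta)\dd\theta=F(|z|)(1-F(|z|)).
\]
The last assertion follows from the bound in Theorem~\ref{thm:exact-ring}, since $\rho_{X_N}$ has total mass $N$.
\end{proof}

\subsection{The deformed single ring model}
Let $x_0$ and $y$ be as in Section~\ref{sec:prelim}, and let $\mathcal D$ be the set of $z$ for which \eqref{eq:H} holds. This set is open. If $|y|$ is not a scalar, its complement is finite, because $\sum_z\tau(\ker(x_0-z))\le1$.

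\begin{theorem}\label{thm:limit}
Let $A_N$ and $\Sigma_N$ be deterministic, with $\Sigma_N$ invertible, and put $X_N=A_N+U\Sigma_NV$. Suppose that the singular value distribution of $\Sigma_N$ converges weakly to the law of $|y|$, and that of $A_N-z$ to the law of $|x_0-z|$ for every $z$. Then
\[
\frac{\OO_{X_N}(z)}{N^2}\longrightarrow\frac1\pi\Big(\lim_{\ee\downarrow0}\ee\,\tau\big((|x_0+y-z|^2+\ee^2)^{-1}\big)\Big)^2
\]
in $L^\infty$ of every compact subset of $\mathcal D$.
\end{theorem}

\begin{proof}
Let $z_N\to z\in\mathcal D$ with $z_N\notin\operatorname{spec}(A_N)$. We show that the right-hand side of \eqref{eq:exact} at $z_N$, divided by $N^2$, tends to $\Gsf(z)^2/\pi$. By the usual diagonal argument, this gives both the continuity of $\Gsf$ and the stated convergence.

The squared singular values of $A_N-z_N$ and $\Sigma_N$ have limit laws $\nu_1$ and $\nu_2$. Formula \eqref{eq:exact} is symmetric in the two matrices, so we may assume that $\nu_2$ is not a Dirac measure. Then Lemma~\ref{lem:density} applies to $\Sigma_N$ with a fixed $\eta>0$ for large $N$.

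Let $m_0=\lceil\theta_0N\rceil$ and $Z_0=\min(\alpha_{m_0},\beta_{N+1-m_0})$. At least $N+1$ of the $2N$ numbers are greater than or equal to $Z_0$, so $Z\ge Z_0$. By Lemma~\ref{lem:conc}, $1/Z_0$ is bounded in $L^2$ for large $N$.

The ratio $\alpha_m/\beta_{N+1-m}$ is nonincreasing in $m$. When $m/N\to\theta\in(0,1)$, it converges in probability to $\varrho(\theta)$, by Lemma~\ref{lem:conc}. Since $\varrho>1$ to the left of $\theta_*$ and $\varrho<1$ to the right, we obtain, in probability,
\[
\frac KN\to\theta_*,\qquad\frac{|\mathcal I|}N\to0,\qquad\text{where }\ \mathcal I=\Big\{m:|\beta_{N+1-m}-\alpha_m|\le\frac{\alpha_m}{2N}\Big\}.
\]
If $0<\theta_*<1$, monotonicity also gives
\[
Z=\min(\alpha_K,\beta_{N-K})\to Q_1(\theta_*)=Q_2(1-\theta_*)>0.
\]
If $\theta_*\in\{0,1\}$, then $K(N-K)/N^2\to0$. In both cases Lemma~\ref{lem:G} and uniform integrability yield
\[
\frac1{N^2}\,\EE\,\frac{K(N-K)}Z\longrightarrow\Gsf(z)^2.
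\]

It remains to bound $\Theta$. Every $m\in\mathcal I$ satisfies $\alpha_m\ge Z_0/2$. For $m\le m_0$ this follows from $\alpha_m\ge\alpha_{m_0}$, and for $m>m_0$ from $2\alpha_m\ge\beta_{N+1-m}\ge\beta_{N+1-m_0}$. By Lemma~\ref{lem:density} and the independence of the two sequences,
\[
\frac\Theta{N^2}\le\frac9{\eta N}\,\EE\sum_{m\in\mathcal I}\frac1{\alpha_m}\le\frac{18}\eta\,\EE\Big[\frac{|\mathcal I|}{N}\cdot\frac1{Z_0}\Big].
\]
This tends to zero by the Cauchy--Schwarz inequality.
\end{proof}

\begin{remark}
If $A_N$ and $\Sigma_N$ are random and independent of $U,V$, then Theorem~\ref{thm:limit} applies conditionally on them. In the undeformed case, Theorem~\ref{thm:ring} gives the unconditional statement. All our results concern means and complex matrices. We do not determine the limit law of an individual overlap, and we do not treat orthogonally invariant ensembles.
\end{remark}

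\section{Overlaps along a freely infinitely divisible semigroup}\label{sec:semigroup}

Let $\mu\ne\delta_0$ be a symmetric freely infinitely divisible law with a finite logarithmic moment. Let $y_t$ be $R$-diagonal and $*$-free from $x_0$, with $|y_t|$ having symmetrized law $\mu^{\boxplus t}$. Assume that $\tau(\log^+|x_0|)<\infty$, and set
\[
S(t,z,\ee)=\tau\big(\log(|x_0+y_t-z|^2+\ee^2)\big),\qquad \Rsf(r)=\operatorname{Im}R_\mu(\mathrm ir).
\]
By \cite[Section 6.2]{KPZ}, we have $\partial_\ee S=2\Gsf_\ee$ and
\begin{equation}\label{eq:HJ}
\partial_tS=2\int_0^{\partial_\ee S/2}\Rsf(r)\dd r,\qquad W_1=\ee+t\,\Rsf(\Gsf_\ee).
\end{equation}
A symmetric two-point law is not freely infinitely divisible, so $|y_t|$ is not a scalar.

\begin{corollary}
Take $y=y_t$ in Theorem~\ref{thm:limit}. The limiting overlap density on $\mathcal D$ is
\[
\frac{\Gsf^2}\pi=\frac1{4\pi}\big(\partial_\ee S(t,z,0+)\big)^2.
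\]
Where it is positive, $\Gsf$ solves
\begin{equation}\label{eq:fixed}
\Gsf=t\,\Rsf(\Gsf)\;\tau\big((|x_0-z|^2+t^2\Rsf(\Gsf)^2)^{-1}\big).
\end{equation}
\end{corollary}

\begin{proof}
The first assertion restates Theorem~\ref{thm:limit}. The function $\Rsf$ is continuous and positive on $(0,\infty)$. So if $\Gsf>0$, then $W_1\to t\,\Rsf(\Gsf)>0$ by \eqref{eq:HJ}, and \eqref{eq:fixed} follows from \eqref{eq:sub}.
\end{proof}

\begin{example}
For circular noise, $\Rsf(r)=r$, and \eqref{eq:HJ} gives the Burgers equation that was associated with overlaps in \cite{BGNTW}. For circular Cauchy noise, $\Rsf\equiv1$ and $W_1=\ee+t$. The limit is then
\[
\frac{t^2}\pi\,\Big(\tau\big((|x_0-z|^2+t^2)^{-1}\big)\Big)^2
\]
on the whole plane.

Finally, let $x_0=0$. In the parametrization $F(r)=\theta_t(q)$, $r^2=q^2\theta_t(q)(1-\theta_t(q))$ of \cite[Proposition 6.6]{KPZ}, formula \eqref{eq:BNST} equals $1/(\pi q^2)$. The curves of constant $q$, along which that paper integrates the radial equation, are thus the level curves of the limiting overlap density.
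\end{example}

\end{document}
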